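\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathbf M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\sa}{\mathsf a}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Poi}{Poi}

\begin{document}

\title[The extremal process without orientation]{The extremal process of first passage percolation on the unoriented hypercube and on Cartesian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

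\begin{abstract}
We find the weak limit of the extremal process of unoriented first passage percolation on the hypercube. It is a Cox process with exponential intensity, and the random factor is a product of two independent fixed points of a smoothing transform. This is a special case of a theorem on Cartesian powers of a graph, for edge-weights whose distribution function varies regularly at zero. The theorem covers all such weights and all macroscopic distances on the oriented and the unoriented hypercube. For a general base graph it requires a strict form of Martinsson's criterion, which we show to be necessary for finite graphs, exponential weights and diagonal endpoints. The proof combines first moment estimates around a planted path with a decoupling based on Harris' inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

Attach i.i.d.\ weights $\xi_e\ge0$ to the edges of the hypercube $\{0,1\}^n$. A \emph{path} is a self-avoiding walk. For a path $\pi$ from $\mathbf 0$ to $\mathbf 1$, let $|\pi|$ be its number of steps and $X_\pi=\sum_{e\in\pi}\xi_e$ its weight. In the oriented model every step must increase a coordinate, while in the unoriented model all steps are allowed. We study the first passage time $X_n^*=\min_\pi X_\pi$ and the \emph{extremal process}, formed by the weights close to this minimum.

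Suppose first that the weights are standard exponentials. In the oriented model, Fill and Pemantle \cite{FP} showed that $X_n^*\to1$. Kistler, Schertzer and Schmidt \cite{KSS} proved that $\sum_\pi\delta_{n(X_\pi-1)}$ converges to a Cox process with intensity $Ze^{x-1}dx$, where $Z$ is a product of two independent standard exponentials. In the unoriented model, Martinsson \cite{M1} proved that $X_n^*-\ln(1+\sqrt2)$ is of order $1/n$ in every $L^p$. Kistler and Schertzer \cite{KS} described the geometry of the optimal paths and left the weak limit open. Our first result identifies it.

\begin{teor}[Unoriented hypercube]\label{cube}
Let the weights be standard exponentials, and put $\theta=\ln(1+\sqrt2)$ and $c_0=e^{-\theta(1+1/\sqrt2)}$. Let $W,W'$ be independent copies of the unique solution with mean one and finite variance of
\begin{equation}\label{fix}
W\overset{d}{=}\sum_{i\ge1}\sqrt2\,e^{-\sqrt2\,\eta_i}\,W^{(i)},
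\end{equation}
where $(\eta_i)$ is a rate one Poisson process on $\R_+$ and the $W^{(i)}$ are independent copies of $W$. Then $\sum_\pi\delta_{n(X_\pi-\theta)}$ converges weakly to the Cox process with intensity $\sqrt2\,c_0WW'e^{\sqrt2x}dx$, and
\[
\lim_{n\to\infty}\PP\big(n(X_n^*-\theta)>x\big)=\E\exp\big(-c_0WW'e^{\sqrt2x}\big).
\]
For the optimal path, $(|\pi|-\sqrt2\theta n)/\sqrt n$ is asymptotically centered Gaussian with variance $\sqrt2\theta-\theta^2$, and independent of $n(X_n^*-\theta)$.
\end{teor}

Here $\E W^2=2+\sqrt2$, so $W$ is not exponential. By Martinsson's $L^p$ bounds, all moments of $n(X_n^*-\theta)$ converge as well.

Both Theorem \ref{cube} and the theorem of \cite{KSS} follow from a general result, whose setting we now describe.

\smallskip\noindent\textbf{The graph.} Let $G$ be a directed graph without loops or multiple arcs, with in- and out-degrees at most $D$. Two opposite arcs count as one undirected edge, with a single weight. In the Cartesian power $G^n$, a step moves one coordinate along an arc of $G$. We consider paths from $\bu=(u_c)_{c\le n}$ to $\bv=(v_c)_{c\le n}$. The pairs $(u_c,v_c)$ belong to a fixed finite set of pairs $(u,v)$ with $v$ reachable from $u$. Their empirical law $\nu_n$ converges to some $\nu$ with $\nu(u\ne v)>0$.

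\smallskip\noindent\textbf{The weights.} We assume only that their distribution function $F$ satisfies $F(rx)/F(x)\to r^\alpha$ as $x\downarrow0$, for all $r>0$ and some $\alpha\in(0,\infty)$. Put $\hat F(\mu)=\E e^{-\mu\xi}$ and $\sa(\mu)=-\mu\hat F'(\mu)/\hat F(\mu)$.

\smallskip\noindent\textbf{The conditions.} Following Martinsson \cite{M2}, let $m_y=e^{y\mathsf A}$, where $\mathsf A$ is the adjacency matrix of $G$, and set
\[
\psi(y)=\sum_{u,v}\nu(u,v)\ln m_y(u,v).
\]
\begin{itemize}
\item[(A)] The function $\psi(y)-(1-\alpha)y\psi'(y)$ has exactly one zero $\theta>0$, and this zero is simple.
\end{itemize}
The function in (A) tends to $-\infty$ at $0$, so its derivative at $\theta$ is positive. This derivative equals $\kappa\varrho$, where
\[
\kappa=\psi'(\theta),\qquad \sigma^2=1+\theta\psi''(\theta)/\kappa,\qquad \varrho=1-(1-\alpha)\sigma^2 .
\]
The \emph{bridge} of duration $y$ from $u$ to $v$ chooses a walk of length $l$ with probability $y^l/(l!\,m_y(u,v))$, and performs its steps at the order statistics of $l$ uniform times in $[0,y]$. Let $(Y_s)$ be the bridge of duration $\theta$, and let $\E_\nu$ average over it and over $(u,v)\sim\nu$. For $s,s'\ge0$ with $\tau=\theta-s-s'>0$ put
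\[
I(s,s')=\frac\tau\theta\,\psi(\theta)-\E_\nu\ln m_\tau(Y_s,Y_{\theta-s'}).
\]
\begin{itemize}
\item[(B)] $I>0$ on $\{0<s+s'<\theta\}$, and $\partial_sI(0,0)>0$, $\partial_{s'}I(0,0)>0$.
\end{itemize}
For $F(x)\sim x$ and diagonal endpoints $\bu=(u,\dots,u)$, $\bv=(v,\dots,v)$, Martinsson \cite{M2} proved that $X_n^*\to\theta$ in probability if and only if $I\ge0$. Condition (B) is the strict form of his criterion.

\smallskip\noindent\textbf{The normalization.} Define $\psi_n$ as $\psi$, with $\nu_n$ in place of $\nu$. Choose $y_n\to\theta$ and $\la_n\to\infty$ such that
\begin{equation}\label{norm}
n\hat F(\la_n)\psi_n'(y_n)=1,\qquad \psi_n(y_n)=\big(1-\sa(\la_n)\big)y_n\psi_n'(y_n).
\end{equation}
This is possible for large $n$. Indeed, the first equation determines $\la$ as a continuous function of $y$, and $\sa(\la)\to\alpha$ by Lemma \ref{weights} below. The second then has a solution near $\theta$, by (A) and the intermediate value theorem. Set
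\[
\ell_n=ny_n\psi_n'(y_n),\qquad t_n=\sa(\la_n)\ell_n/\la_n,\qquad
\Xi_n=\sum_{\pi:\bu\to\bv}\delta_{\left(\la_n(X_\pi-t_n),\ (|\pi|-\ell_n)/\sqrt{\ell_n}\right)}.
\]

\smallskip\noindent\textbf{The limit.} For each pair $(u,v)$ and each arc $u\to a$, take an independent Poisson process of points $\eta>0$ with intensity $\nu(u,v)\eta^{\alpha-1}d\eta/(\kappa\Gamma(\alpha))$. Let $(U_i)$ list the nonzero numbers $e^{-\eta}m_\theta(a,v)/m_\theta(u,v)$. Then $\E\sum_iU_i=1$. Attach independent copies of $(U_i)$ to the vertices of an infinite tree, and let $W_R$ be the sum over generation $R$ of the products of the $U$'s along ancestral lines. This is a nonnegative martingale, and we call its limit $W$. Define $W_R'$ and $W'$ independently in the same way, from the arcs $b\to v$ and the ratios $m_\theta(u,b)/m_\theta(u,v)$. Finally, with $\mathcal N$ the Gaussian law, put
\[
\beta=\frac1\kappa\int_0^\theta\E_\nu\mathsf A^2(Y_s,Y_s)\,ds,\qquad c_*=\frac{e^{-\beta}}{\sqrt{\alpha\varrho}},\qquad
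\fm=c_*e^xdx\otimes\mathcal N(0,\sigma^2/\varrho).
\]

\begin{teor}[Extremal process]\label{main}
Assume (A) and (B). Then $W$ and $W'$ are a.s.\ positive with mean one, and $\Xi_n$ converges weakly to the Cox process on $\R^2$ with intensity $WW'\fm$. Moreover,
\[
\lim_{n\to\infty}\PP\big(\la_n(X_n^*-t_n)>x\big)=\E\exp(-c_*WW'e^x).
\]
For an optimal path, $(|\pi|-\ell_n)/\sqrt{\ell_n}$ is asymptotically $\mathcal N(0,\sigma^2/\varrho)$, and independent of $\la_n(X_n^*-t_n)$.
\end{teor}

\begin{prop}\label{cond}
\textup{(i)} (A) holds for every $G$ if $\alpha\ge1$.

\textup{(ii)} If $G$ is a Cayley digraph of an abelian group, then (A) implies (B).

\textup{(iii)} On the oriented and on the unoriented hypercube, (A) and (B) hold for every $\alpha>0$ and for endpoints at Hamming distance $(\gamma+o(1))n$, for every $\gamma\in(0,1]$.
\end{prop}

So on the hypercube there is no further hypothesis. For $\alpha\ge1$ the same is true of Hamming graphs, tori and $\mathbb Z^n$. For other graphs, (B) is the right condition in the following sense.

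\begin{teor}[Necessity]\label{sharp}
Let $G$ be finite, the endpoints diagonal and the weights standard exponentials. If (B) fails, there is a nonnegative $g\in C_c(\R^2)$ such that $\E\,\Xi(g)<\fm(g)$ for every weak limit point $\Xi$ of $\Xi_n$. In this setting, the conclusion of Theorem \ref{main} is therefore equivalent to (B).
\end{teor}

We do not identify the limit when (B) fails, and we do not treat distances $o(n)$. Note that the centering depends on $F$ at order $1/n$ even when $F(x)\sim x$. For instance, uniform weights in the oriented model give the intensity $Ze^xdx$ around $1$, in place of $Ze^{x-1}dx$. The universality remark in \cite{KSS} has to be read with this shift.

The underlying mechanism is the one found in \cite{KSS}: near-optimal paths meet only close to the endpoints, where the environment looks like a tree. We take from that paper the idea of conditioning on these two regions. Its Chen--Stein bound sums over pairs of paths, using estimates from \cite{FP} that are specific to oriented paths. We avoid such sums. They would also be ill-suited to Theorem \ref{main}, since $W$ can have infinite variance; in the oriented model this happens for $\alpha\ge1/(1-\ln2)$. Instead we plant one near-optimal path and show that it has no cheap bypass. This step is related to the uncontested particles of \cite{M1}, and the bridge is taken from \cite{M1,M2}.

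Random factors of the form $WW'$ are known for the complete graph and for locally tree-like graphs \cite{BH,BHH,DSS}, and for kernels with a spectral gap \cite{DK}. The proof in \cite{DSS} also discards paths that are crossed by other short paths. On the oriented hypercube, a product of two exponentials also governs the number of accessible paths \cite{BBS,EGP}.

\section{Strategy of proof}

Condition (A) is in force except in the proof of Proposition \ref{cond}. Constants $c,C>0$ do not depend on $n$, and $n$ is always large. We drop the index from $y_n,\la_n,\ell_n$ and write
\[
\alpha_n=\sa(\la),\quad z=\hat F(\la),\quad T=\la t_n,\quad \zeta_e=\la\xi_e,\quad S_\pi=\la X_\pi,\quad \hat l=(l-\ell)/\sqrt\ell .
\]
On $G^n$ we have $m_y(\ba,\bb)=\prod_cm_y(a_c,b_c)=\sum_lM_l(\ba,\bb)y^l/l!$, where $M_l$ counts walks of length $l$. Thus \eqref{norm} reads
\begin{equation}\label{rel}
z=y/\ell,\qquad T=\alpha_n\ell,\qquad m_y(\bu,\bv)=e^{n\psi_n(y)}=e^{\ell-T}.
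\end{equation}
The expected number of paths from $\ba$ to $\bb$ with $S_\pi\le w$ is at most
\[
h(\ba,\bb;w)=\sum_lM_l(\ba,\bb)\,\PP(\zeta_1+\dots+\zeta_l\le w),
\]
where the $\zeta_i$ are independent copies of $\zeta_e$. The first step confines the relevant paths to a compact window.

\begin{prop}[First moment bound]\label{apriori}
The quantity $\limsup_nh(\bu,\bv;T+x)$ is finite for every $x$ and tends to $0$ as $x\to-\infty$. For fixed $x$, the terms with $|\hat l|>B$ have vanishing sum as $n\to\infty$ and then $B\to\infty$.
\end{prop}

Let $d$ be the Hamming distance. Let $\F_R$ be generated by the weights of the edges having an endpoint at distance less than $R$ from $\bu$ or from $\bv$. Call a path $\pi=(\pi_0,\dots,\pi_l)$ \emph{regular} if $\pi_R,\dots,\pi_{l-R}$ are at distance at least $R$ from both $\bu$ and $\bv$. The weights of its first and last $R$ edges are then $\F_R$-measurable, and those of its other, \emph{middle} edges are independent of $\F_R$. For $0\le g\in C_c(\R^2)$, let $g_\pi$ be the contribution of $\pi$ to $\Xi_n(g)$, and put
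\[
\Lambda_{R,n}(g)=\sum_{\pi\text{ regular}}\E[g_\pi\mid\F_R].
\]

\begin{prop}[The double limit]\label{double}
Fix $R$. As $n\to\infty$, both $\E\,\Xi_n(g)$ and $\E\Lambda_{R,n}(g)$ tend to $\fm(g)$, and $\Lambda_{R,n}(g)\to W_RW_R'\,\fm(g)$ weakly.

If $\partial_sI(0,0)>0$, then $\E W=1$ and $W>0$ a.s. Otherwise $W=0$ a.s. The same holds for $W'$ and $\partial_{s'}I(0,0)$.
\end{prop}

Fix $x_0,B>0$, and call a path from $\bu$ to $\bv$ \emph{short} if $S_\pi\le T+x_0$. The next statement is the main step.

\begin{prop}[Isolation]\label{iso}
Assume (B). Let $N_{R,n}$ count the short paths $\pi=(\pi_0,\dots,\pi_l)$ with $|\hat l|\le B$ such that another short path visits one of $\pi_R,\dots,\pi_{l-R}$. Then $\lim_{R\to\infty}\limsup_{n\to\infty}\E N_{R,n}=0$.
\end{prop}

Isolation suffices for Poisson approximation because of the following inequality, proved in the appendix.

\begin{lem}[Decoupling]\label{dec}
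Consider independent real weights $(\zeta_e)$ and finitely many index sets $E_k$. Let $A_k$ be a decreasing event and $0\le Z_k\le1_{A_k}$ a random variable, both determined by $(\zeta_e)_{e\in E_k}$. Let $B_k$ be the union of the $A_j$ with $j\neq k$ and $E_j\cap E_k\ne\emptyset$. Then
\[
\Big|\E\prod_k(1-Z_k)-\prod_k(1-\E Z_k)\Big|\le\sum_k\PP(A_k\cap B_k).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\le\phi\in C_c(\R^2)$ be supported in $(-\infty,x_0]\times[-B,B]$, and put $g=1-e^{-\phi}$. By Proposition \ref{double}, we may discard the non-regular paths from $\E e^{-\Xi_n(\phi)}=\E\prod_\pi(1-g_\pi)$ at a cost $o(1)$.

Apply Lemma \ref{dec}, conditionally on $\F_R$, to the regular paths with $|\hat l|\le B$. Take $E_\pi$ to be the set of middle edges, $A_\pi=\{\pi\text{ is short}\}$ and $Z_\pi=g_\pi$. The expected error is at most $\E N_{R,n}$. Also $\E[g_\pi\mid\F_R]\le e^{T+x_0}z^{|\pi|-2R}\to0$ uniformly, because $T=O(n)$, $z=O(1/n)$ and $|\pi|\ge cn$. Hence
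\[
\limsup_n\big|\E e^{-\Xi_n(\phi)}-\E e^{-\Lambda_{R,n}(g)}\big|\le\limsup_n\E N_{R,n}.
\]
Propositions \ref{double} and \ref{iso} now give $\E e^{-\Xi_n(\phi)}\to\E\exp(-WW'\fm(1-e^{-\phi}))$, which is the Laplace functional of the Cox process.

By Proposition \ref{apriori}, the points of $\Xi_n$ with first coordinate at most $x$ lie in a fixed compact set with probability as close to one as we wish. The limit a.s.\ has a unique lowest point. The claims on the optimal path follow by continuous mapping.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
For exponential weights $\hat F(\la)=1/(1+\la)$. So \eqref{norm} gives $\la=n\psi'(y)-1$, $\psi(y)=y/n$ and $t_n=y$. Therefore $\ell=\kappa\theta n+O(1)$, and on the relevant scale
\[
\la(X_\pi-t_n)=\kappa n(X_\pi-\theta)-\theta+o(1).
\]
On the unoriented hypercube $\psi=\ln\sinh$. Thus $\kappa=\sqrt2$, $\beta=\theta/\sqrt2$, $\sigma^2=1-\theta/\sqrt2$ and $\varrho=1$, and the $U_i$ are the coefficients in \eqref{fix}. Since $\E\sum U_i^2=1/\sqrt2<1$, the martingale $W_R$ is bounded in $L^2$. For the same reason, the map in \eqref{fix} contracts the quadratic Wasserstein distance between laws of mean one, as in \cite{KSS}. This gives uniqueness. Now apply Theorem \ref{main} and Proposition \ref{cond}. The length coordinate can be dropped by Proposition \ref{apriori}.
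\end{proof}

In the oriented model $\psi(y)=\ln y$, so $\theta=\kappa=1$ and $\beta=\sigma=0$. The same computation then recovers the intensity $WW'e^{x-1}dx$ of \cite{KSS}.

\section{Proofs}

\subsection{The tilted weights and the bridge}

Under $\tP_\mu$, let the weights be i.i.d.\ with law $\E[e^{-\mu\xi};\mu\xi\in\cdot\,]/\hat F(\mu)$. Their mean is $\sa(\mu)$, and we write $S_l$ for a sum of $l$ of them. Abbreviate $\tP=\tP_\la$.

\begin{lem}\label{weights}
As $\mu\to\infty$, the tilted law converges to Gamma$(\alpha,1)$, together with its exponential moments of order less than one. Moreover $\sa(\mu)\to\alpha$ and $\mu\sa'(\mu)\to0$. If $g\in C_c(\R)$ or $g$ is the indicator of a bounded interval, then as $l,\mu\to\infty$, uniformly in $b$,
\begin{equation}\label{llt}
\sqrt{2\pi\alpha l}\;\tE_\mu g(S_l-b)=e^{-(b-l\sa(\mu))^2/(2\alpha l)}\int g+o(1).
\end{equation}
In particular, $\tE_\mu[e^{S_l-b};S_l\le b]\le C/\sqrt l$ for large $\mu$ and all $b$.
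\end{lem}

\begin{proof}
Karamata's theorem \cite[Section 1.7]{BGT} states that $\hat F(\mu)\sim\Gamma(\alpha+1)F(1/\mu)$. So the moment generating function $\hat F((1-s)\mu)/\hat F(\mu)$ tends to $(1-s)^{-\alpha}$ for $s<1$. The mean and the variance both tend to $\alpha$, and $\mu\sa'(\mu)$ is their difference.

For \eqref{llt} we follow Stone \cite{St}. The characteristic functions converge locally uniformly to $(1-it)^{-\alpha}$, and the third moments are bounded. So on any compact set their modulus is at most $e^{-ct^2}$ for large $\mu$. Fourier inversion and dominated convergence give \eqref{llt} for continuous integrable $g$ with compactly supported Fourier transform. Any $g$ as in the statement lies between two such functions with arbitrarily close integrals. The last bound follows by summing over unit intervals.
\end{proof}

Fix $R$. Call $(\ba,\bb)$ \emph{admissible} if $\ba$ is at most $R$ steps after $\bu$, $\bb$ is at most $R$ steps before $\bv$, and $\bb$ is reachable from $\ba$. Let $Q$ be the law of the bridge of duration $y$ in $G^n$ from $\ba$ to $\bb$. We write $\pi$ for its walk, $L$ for its length and $Y_s$ for its position at time $s$. Its coordinates are independent bridges in $G$, whose numbers of steps $N_c$ have bounded exponential moments. Differentiating $\E_Qe^{tL}=m_{ye^t}(\ba,\bb)/m_y(\ba,\bb)$ shows that $L$ has mean $\ell+O(1)$ and variance $(\sigma^2+o(1))\ell$. Hence $\hat L\to\mathcal N(0,\sigma^2)$. Also $L\ge d(\ba,\bb)\ge cn$.

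Let $\M$ be the counting measure on walks from $\ba$ to $\bb$, with an independent copy of $\zeta_e$ attached to each step. On paths, $\M$ computes expected numbers in the true environment. If $S$ denotes the total weight and $\Poi_\ell(l)=e^{-\ell}\ell^l/l!$, then \eqref{rel} gives the exact formula
\begin{equation}\label{com}
d\M=\frac{m_y(\ba,\bb)}{m_y(\bu,\bv)}\;\frac{e^{S-T}}{\Poi_\ell(L)}\;d(Q\otimes\tP).
\end{equation}
For bounded $\hat l$ we have $1/\Poi_\ell(l)\sim\sqrt{2\pi\ell}\,e^{\hat l^2/2}$. The next two lemmas hold uniformly over admissible pairs.

\begin{lem}\label{geo}
There is $c\in(0,1/2)$ such that, for each fixed $k_0$, the following hold with $Q$-probability tending to one.
\begin{enumerate}
\item[(i)] $d(\pi_i,\pi_j)\ge c(j-i)$ whenever $j\ge i+3$.
\item[(ii)] No three consecutive steps use the same coordinate. The first $k_0$ steps use distinct coordinates, and so do the last $k_0$.
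\item[(iii)] At most $\sqrt n$ pairs $(i,j)$ with $j\ge i+2$ have $d(\pi_i,\pi_j)\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
With probability tending to one, $\sum_cN_c^{10}\le Cn$. Condition on such $(N_c)$. The coordinates of the steps then appear in uniformly random order.

Consider a window of $k\le\delta n$ consecutive steps, with $\delta$ small. Call a step a \emph{repeat} if its coordinate occurred earlier in the window. By H\"older's inequality, given the earlier steps of the window, a step is a repeat with probability at most $p_k=C(k/n)^{9/10}$. The probability that some window has at least $\max(2,k/4)$ repeats is therefore at most
\[
Cn\sum_{k\le\delta n}2^kp_k^{\max(2,k/4)}=o(1).
\]
A window with $\rho$ repeats changes at least $k-2\rho$ coordinates. This gives (i) for $j-i\le\delta n$, and the first part of (ii). The second part of (ii) follows from $p_{k_0}\to0$.

For longer windows, remove the conditioning and split $[0,y]$ into $J$ equal cells. With probability tending to one, each cell contains at most $2\ell/J$ steps, and contains all the steps of at least $c_Jn$ coordinates with $a_c\ne b_c$. If $J$ is large, every window of more than $\delta n$ steps contains a whole cell. This proves (i).

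Given (i), a pair as in (iii) spans a window of bounded length containing a repeat. Given $(N_c)$ as above, the expected number of such windows is $O(n^{1/10})$.
\end{proof}

\begin{lem}\label{sa}
For bounded continuous $\varphi\ge0$,
\[
\E_Q[\varphi(\hat L);\ \pi\text{ is self-avoiding}]\to e^{-\beta}\int\varphi\,d\mathcal N(0,\sigma^2).
\]
\end{lem}

\begin{proof}
Let $V$ count the backtracks $\pi_i=\pi_{i+2}$. By Lemma \ref{geo}(i), we may replace self-avoidance by the event $V=0$. Let $V_k$ count the sets of $k$ backtracks with no step in common. There are $b(\mathbf x)=\sum_c\mathsf A^2(x_c,x_c)\le Dn$ ways to insert a backtrack at a vertex $\mathbf x$. Deleting the $k$ chosen backtracks gives
\[
\E_Q[V_k\varphi(\hat L)]=\E_Q\bigg[\varphi\Big(\hat L+\frac{2k}{\sqrt\ell}\Big)\frac{y^{2k}L!}{(L+2k)!}\sum_{0\le i_1\le\dots\le i_k\le L}\ \prod_{j\le k}b(\pi_{i_j})\bigg].
\]
The integrand is bounded, since $L\ge cn$. For each fixed $s$, $b(Y_s)/n$ obeys the law of large numbers. The step times are asymptotically uniform, and a step changes $b$ by at most $D$. Hence $y^2L^{-2}\sum_ib(\pi_i)\to\beta$ in probability, and the display tends to $(\beta^k/k!)\int\varphi\,d\mathcal N(0,\sigma^2)$.

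Since $V_k\ge\binom{\lceil V/2\rceil}{k}$, all moments of $V$ are bounded. We have $V_k\le\binom Vk$, with equality on the event of Lemma \ref{geo}(ii). So the same limit holds with $\binom Vk$ in place of $V_k$. The Bonferroni inequalities conclude the proof.
\end{proof}

Let $I_n$ be defined as $I$, with $(\nu_n,y)$ in place of $(\nu,\theta)$.

\begin{lem}\label{smooth}
For every $\delta>0$, $I_n\to I$ in $C^1$ on $\{s+s'\le\theta-\delta\}$. Under (B), $I_n(s,s')\ge c_\delta(s+s')$ on this set. Furthermore,
\[
\partial_sI(0,0)=-\kappa\,\E\sum_iU_i\ln U_i,
\]
and the analogous formula holds for $\partial_{s'}I(0,0)$.
\end{lem}

\begin{proof}
For the bridge of duration $y$ from $u$ to $v$,
\[
\E\ln m_\tau(Y_s,Y_{y-s'})=\frac1{m_y(u,v)}\sum_{a,b}m_s(u,a)\,(m_\tau\ln m_\tau)(a,b)\,m_{s'}(b,v).
\]
Let $\tau$ range in a compact subset of $(0,\infty)$, and let $b$ be at graph distance $k$ from $a$. Then $m_\tau(a,b)\ge\tau^k/k!$ and $(m_\tau+\partial_\tau m_\tau)(a,b)\le C^{k+1}/k!$. In particular,
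\begin{equation}\label{logm}
|\ln m_\tau(a,b)|\le C(1+k)^2 .
\end{equation}
So $m_\tau\ln m_\tau$ and its derivative are bounded, and the series converges uniformly with its first derivatives. This proves the $C^1$ convergence. The lower bound follows because $I_n(0,0)=0$.

Write $r_a=m_\theta(a,v)/m_\theta(u,v)$. Differentiating the series gives
\[
\partial_sI(0,0)=-\frac{\psi(\theta)}\theta+\kappa-\sum_{u,v}\nu(u,v)\sum_{a:\,u\to a}r_a\ln r_a .
\]
The first two terms add up to $\alpha\kappa$, so the right side equals $-\kappa\,\E\sum U_i\ln U_i$.
\end{proof}

\subsection{The first moment bound}

\begin{proof}[Proof of Proposition \ref{apriori}]
Write $l=q\ell$. Only $q\ge q_0>0$ occurs. Choose a constant $K$ with $Dn\hat F(K\la)\le1/2$. By Chernoff's bound, the $l$-th term of $h(\bu,\bv;T+x)$ is at most $e^{K(T+x)}2^{-l}$. So the terms with $q>q_1$ sum to $o(1)$, for a large $q_1$ not depending on $x$.

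For $q\in[q_0,q_1]$, tilt with $\mu=q\la$. Lemma \ref{weights} gives
\[
\PP(\zeta_1+\dots+\zeta_l\le T+x)\le Cl^{-1/2}e^{q(T+x)}\hat F(q\la)^l .
\]
Since $\mu\sa'(\mu)\to0$, we have, uniformly in $q$,
\[
\ln\frac{\hat F(q\la)}{z}=-\int_1^q\sa(r\la)\frac{dr}r=-\alpha_n\ln q+o(1)(q-1)^2.
\]
Also $M_l(\bu,\bv)=Q(L=l)\,l!\,y^{-l}e^{\ell-T}$. By Stirling's formula and \eqref{rel}, the $l$-th term is at most
\begin{equation}\label{term}
Ce^{qx}\,Q(L=l)\exp\big\{\ell\big[(1-\alpha)J(q)+o(1)(q-1)^2\big]\big\},
\end{equation}
where $J(q)=q\ln q-q+1$.

Since $\varrho>0$, we can choose $\e>0$ such that $\vartheta=(1-\alpha)^++\e$ satisfies $\vartheta(\sigma^2+\e)<1$. Let $\delta$ be small. For $|q-1|\le\delta$, the exponent in \eqref{term} is at most $\vartheta\hat l^2/2$. Chernoff's bound gives
\[
Q(|\hat L|\ge t)\le2e^{-t^2/(2(\sigma^2+\e))}\qquad\text{for }0\le t\le\delta\sqrt\ell.
\]
So these terms sum to at most $C(e^{q_0x}+e^{q_1x})$, and those with $|\hat l|>B$ contribute an amount that vanishes as $B\to\infty$.

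It remains to show that \eqref{term} is exponentially small for $|q-1|>\delta$. For $\alpha\ge1$ this is clear, because $Q(L=l)\le e^{-cn}$. For $\alpha<1$, (A) implies that $t\mapsto t^{-1/(1-\alpha)}\psi(t)$ increases up to $\theta$ and decreases afterwards. Thus $\psi(\theta q^{1-\alpha})\le q\psi(\theta)-c$ in this range of $q$. Since $n\psi(\theta)=(1-\alpha)\ell+o(n)$,
\[
Q(L=l)\le q^{-(1-\alpha)l}\,e^{n[\psi_n(yq^{1-\alpha})-\psi_n(y)]}\le e^{-(1-\alpha)\ell J(q)-cn+o(n)} .\qedhere
\]
\end{proof}

\subsection{The double limit}

\begin{proof}[Proof of Proposition \ref{double}]
For admissible $(\ba,\bb)$ and $w\ge0$, put
\[
H(\ba,\bb,w)=\sum_{\pi:\ba\to\bb}\E\,g\Big(S_\pi+w-T,\ \frac{|\pi|+2R-\ell}{\sqrt\ell}\Big),
\]
where the sum is over paths. Insert \eqref{com} and integrate the weights using \eqref{llt}. For bounded $w$, the integrand that remains under $Q$ is, up to a uniform $o(1)$,
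\[
\frac{m_y(\ba,\bb)}{m_y(\bu,\bv)}\,e^{-w}\,\alpha^{-1/2}e^{(1-\alpha)\hat L^2/2}\int e^xg(x,\hat L)\,dx,
\]
restricted to self-avoiding walks. Lemma \ref{sa} and a Gaussian integration give
\begin{equation}\label{H}
H(\ba,\bb,w)=\frac{m_y(\ba,\bb)}{m_y(\bu,\bv)}\,e^{-w}\big(\fm(g)+\e_n\big).
\end{equation}
Here $\e_n\to0$ uniformly for bounded $w$, and $|\e_n|\le C$ for all $w\ge0$ by Lemma \ref{weights}. The case $R=0$, $w=0$ shows that $\E\,\Xi_n(g)\to\fm(g)$. By Lemma \ref{geo}(i) and (ii), non-regular paths have $Q$-probability $o(1)$. Hence $\E\Lambda_{R,n}(g)\to\fm(g)$ as well.

Call a walk of $R$ steps in distinct coordinates a \emph{prefix} if it starts at $\bu$, and a \emph{suffix} if it ends at $\bv$. Write $\ba$ for the end of a prefix $\omega$, and $\bb$ for the start of a suffix $\omega'$. Define
\[
W_{R,n}=\sum_\omega\frac{m_y(\ba,\bv)}{m_y(\bu,\bv)}e^{-S_\omega},\qquad
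W_{R,n}'=\sum_{\omega'}\frac{m_y(\bu,\bb)}{m_y(\bu,\bv)}e^{-S_{\omega'}},
\]
\[
\Lambda^+=\sum_{\omega,\omega'}H(\ba,\bb,S_\omega+S_{\omega'}).
\]
The first two variables use disjoint edges, so they are independent. Their means tend to one because $nz\psi_n'(y)=1$.

If $\omega$ and $\omega'$ use disjoint coordinates, the ratio in \eqref{H} is the product of the two ratios above. All these ratios are bounded. The $O(n^{2R-1})$ remaining pairs contribute $O(n^{2R-1}z^{2R})=o(1)$ in $L^1$. The pairs with $S_\omega+S_{\omega'}>K$ contribute at most $C_R\tP(S_{2R}>K)$. Therefore
\[
\Lambda^+-W_{R,n}W'_{R,n}\fm(g)\to0\quad\text{in }L^1.
\]
Now $\Lambda_{R,n}(g)\le\Lambda^+$, and both means tend to $\fm(g)$. So $\Lambda^+-\Lambda_{R,n}(g)\to0$ in $L^1$ too.

Next we show that $W_{R,n}\to W_R$ weakly. Discarding the prefixes that contain an edge with $\zeta_e>K$ costs at most $CR\,\tP(S_1>K)$ in $L^1$, and the analogous bound holds for $W_R$. Explore the edges with $\zeta_e\le K$ from $\bu$ up to depth $R$, using at each vertex the $n-O(1)$ coordinates not yet changed. The number of edges found is tight. With probability $1-o(1)$ no two of them use the same coordinate, so they form a tree. By Karamata's theorem, $nF(\eta/\la)\to\eta^\alpha/(\kappa\Gamma(\alpha+1))$. Hence the offspring of the explored vertices converge to independent copies of the Poisson processes that define $(U_i)$, restricted to $\eta\le K$. The ratio attached to a prefix is the product of the ratios of its steps. Letting $K\to\infty$ proves the claim. The same argument applies to $W'_{R,n}$.

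Finally, $\sum U_i$ has finite variance and $\E\sum U_i|\ln U_i|<\infty$. In this situation Biggins' theorem \cite{Bi,Ly} states that $\E W=1$ if $\E\sum U_i\ln U_i<0$, and that $W=0$ otherwise. Lemma \ref{smooth} identifies this condition. There are infinitely many $U_i$, so $W=\sum U_iW^{(i)}$ forces $\PP(W=0)\in\{0,1\}$.
\end{proof}

\subsection{Isolation of short paths}

We prove Proposition \ref{iso}. In this subsection $\M$ is restricted to the short paths from $\bu$ to $\bv$ with $|\hat L|\le B$. Given the path and its weights, all other edges receive independent weights with the original law. Then $\E N_{R,n}$ is the $\M$-mass of the event that another short path visits one of $\pi_R,\dots,\pi_{L-R}$. By \eqref{com} and Lemma \ref{weights}:
\begin{itemize}
\item[(M1)] $\M\le C\sqrt n\,Q\otimes\tP$ on the path and its weights, and $\M(S<T-K)\le Ce^{-K}$.
\item[(M2)] $\M\le C_\delta\,Q\otimes\tP$ on events that depend on the path and on the weights of prescribed steps, provided that at least $\delta n$ steps are not among these.
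\end{itemize}

Let $w_{ij}$ be the weight of $\pi$ between $\pi_i$ and $\pi_j$. For $i<j$, an \emph{$(i,j)$-bypass} is a path from $\pi_i$ to $\pi_j$ that uses no edge of $\pi$. Given $\pi$ and its weights, an $(i,j)$-bypass of weight at most $w$ exists with probability at most $h(\pi_i,\pi_j;w)$. Call a bypass \emph{long} if $i+(L-j)<r$. For parameters $K,r,K',R$, consider the following events.
\begin{itemize}
\item[(G1)] $S\ge T-K$.
\item[(G2)] Every $(i,j)$-bypass that is not long has weight greater than $w_{ij}+x_0+K$.
\item[(G3)] Every long $(i,j)$-bypass has weight greater than $T-K'-w_{0i}-w_{jL}$.
\item[(G4)] $\Delta:=x_0+K'+w_{0r}+w_{L-r,L}<\min(w_{0R},\,w_{L-R,L},\,T/2)$.
\end{itemize}

\begin{lem}\label{det}
On (G1)--(G4), no short path $\pi'\neq\pi$ visits a vertex $\pi_k$ with $R\le k\le L-R$.
\end{lem}

\begin{proof}
Cut $\pi'$ into pieces at its visits to $\pi$. Consider a segment of $\pi'$ from $\pi_i$ to $\pi_j$, with $i<j$, none of whose pieces is a long bypass. Keep those pieces that end at a larger index of $\pi$ than any visited earlier in the segment. Each is a forward edge of $\pi$ or a bypass, and their index intervals cover $[i,j]$. By (G2) the segment has weight at least $w_{ij}$. Its weight exceeds $w_{ij}+x_0+K$ if one of the kept pieces is a bypass.

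Suppose that no piece of $\pi'$ is a long bypass, and apply this to all of $\pi'$. Since $\pi'$ is short, (G1) shows that no kept piece is a bypass. So $\pi'$ traverses every edge of $\pi$ forwards, and $\pi'=\pi$.

Suppose now that some piece is a long bypass. By (G3) and (G4), every long bypass has weight greater than $T+x_0-\Delta>\Delta$. So the rest of $\pi'$ has weight less than $\Delta$ and contains no long bypass. If $\pi'$ visits $\pi_k$, this rest contains a segment from $\pi_0$ to $\pi_k$ or from $\pi_k$ to $\pi_L$. Its weight is then at least $\min(w_{0R},w_{L-R,L})>\Delta$, a contradiction.
\end{proof}

It remains to control (G2) and (G3). We treat nearby and distant pairs separately.

\begin{lem}\label{near}
There is $\delta>0$ such that, for every fixed $K_1$, the following event has $\M$-mass $o(1)$: for some $j-i\le\delta n$ there is an $(i,j)$-bypass of weight at most $w_{ij}+K_1$.
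\end{lem}

\begin{proof}
Write $k=j-i$ and $d=d(\pi_i,\pi_j)$. By (M2) we may assume the conclusions of Lemma \ref{geo}. Then $d\ge\max(1,ck)$ for all pairs, since $\pi$ is self-avoiding. By (M1) and the exponential moments of the tilted law, we may also assume that for all pairs
\[
w_{ij}+K_1\le w:=C_1\max(k,\ln n),
\]
where $C_1$ does not depend on $K_1$ or $\delta$.

A walk of length $m$ from $\pi_i$ to $\pi_j$ has $m\ge d$. Apart from the $d$ coordinates that must change, it uses at most $q=\lfloor(m-d)/2\rfloor$ others. For $m\le n$ there are thus at most
\[
\binom nq(Dm)^m\le(eDn)^m(m/n)^{m-q}
\]
such walks. For any $m$ there are at most $(Dn)^m$.

Let $\Phi(t)=t^{2\alpha}+t^{\alpha/2}$. Since $\sa\to\alpha$, we have $\hat F(\mu)\le z\Phi(\la/\mu)$ for all large $\mu$. We use $\mu=\la m/w$, which is large because $w/m\le C\ln n$ and $\la$ grows like a power of $n$. Chernoff's bound then gives $\PP(\zeta_1+\dots+\zeta_m\le w)\le(ez\Phi(w/m))^m$. So the expected number of $(i,j)$-bypasses of length $m$ and weight at most $w$ is at most
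\[
\big(C\Phi(w/m)\big)^m\min(1,m/n)^{\lceil(m+1)/2\rceil}.
\]
We sum this over $m$ and over the pairs, in four ranges.
\begin{itemize}
\item $m=1$. Here $k\ge2$ and $d=1$. At most $\sqrt n$ pairs occur, and each contributes $n^{-1+o(1)}$.
\item $2\le m\le\ln n$. Only $O(n\ln n)$ pairs occur, since $k\le m/c$. Each contributes $n^{-2+o(1)}$.
\item $\ln n<m\le\delta_1n$. Here $w/m\le C$, so the term is at most $(Cm/n)^{m/2}\le e^{-4m}$ if $\delta_1$ is small. Each of the $O(n^2)$ pairs contributes $O(n^{-4})$.
\item $m>\delta_1n$. Here $w/m\le C_1\delta/\delta_1$, so the term is at most $2^{-m}$ if $\delta$ is small.
\end{itemize}
The total is $o(1)$.
\end{proof}

Fix this $\delta$. For $i,i'\ge0$ put $p=i+i'$, and let $w'=w_{0i}+w_{L-i',L}$ be the weight of the $p$ outer steps. Let $\mathcal B_{i,i'}(x)$ be the event that $L-p>\delta n$ and that some $(i,L-i')$-bypass has weight at most $T+x-w'$.

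\begin{lem}\label{far}
There are $c,C>0$, not depending on $i,i',x$, such that
\begin{align}
\M(\mathcal B_{i,i'}(x))&\le C(p+1)e^{-cp}\big(1+h(\bu,\bv;T+x)\big),\label{far1}\\
\M(\mathcal B_{i,i'}(x))&\le C^{p+1}\,h(\bu,\bv;T+x).\label{far2}
\end{align}
\end{lem}

\begin{proof}
We may assume $\ell-p\ge\delta n/2$. Put $s=yi/\ell$ and $s'=yi'/\ell$, so that $\tau=y-s-s'$ is bounded away from zero. Let $\omega$ denote the first $i$ and the last $i'$ steps of a walk. Write $\ba,\bb$ for its two inner endpoints, and put
\[
\Theta(\omega)=\Theta(\ba,\bb)=m_\tau(\ba,\bb)/m_y(\bu,\bv).
\]
The probability that the steps of the bridge during $[0,s]$ and $[y-s',y]$ are exactly $\omega$ equals
\begin{equation}\label{Qs}
Q_{s,s'}(\omega)=\frac{s^i}{i!}\,\frac{s'^{\,i'}}{i'!}\,\Theta(\omega)\le(ez)^p\,\Theta(\omega).
\end{equation}
Given a walk of length $l$ with $|\hat l|\le B$, these two intervals contain exactly $i$ and $i'$ steps with probability
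\[
\frac{\Poi_i(i)\Poi_{i'}(i')\Poi_{\ell-p}(l-p)}{\Poi_\ell(l)}\ge\frac c{p+1}.
\]
Combining this with (M2), the $\M$-marginal of $\omega$ and of its weights $\zeta$, on $\{L-p>\delta n\}$, is at most
\begin{equation}\label{marg}
C(p+1)\,Q_{s,s'}(\omega)\,\tP(d\zeta)\le C(p+1)\,e^{p-w'}\Theta(\omega)\,\PP(d\zeta).
\end{equation}
Inserting the bypass into $\omega$ produces a walk from $\bu$ to $\bv$. Hence
\[
\sum_\omega\int h(\ba,\bb;T+x-w')\,\PP(d\zeta)\le h(\bu,\bv;T+x).
\]
It follows that, for every $\Gamma>0$,
\begin{equation}\label{swap}
\M\big(\mathcal B_{i,i'}(x),\ e^{p-w'}\Theta\le\Gamma\big)\le C(p+1)\,\Gamma\,h(\bu,\bv;T+x).
\end{equation}
At most $p$ coordinates of $(\ba,\bb)$ differ from those of $(\bu,\bv)$, and $m_\tau\le m_y$. So $\Theta\le C^p$, which proves \eqref{far2}.

For \eqref{far1} we may take $p\ge1$. Write $\ln\Theta(Y_s,Y_{y-s'})=\sum_cV_c$ as a sum over the coordinates. Under $Q$ the $V_c$ are independent and bounded above. By the definition of $I_n$ and \eqref{rel},
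\begin{equation}\label{mean}
\E_Q\sum_cV_c=-nI_n(s,s')-(1-\alpha_n)p .
\end{equation}
If coordinate $c$ makes no step in the outer intervals, then $|V_c|\le C(s+s')$. Given $N_c$, it makes such a step with probability at most $N_c(s+s')/y$, and $|V_c|\le C(1+N_c)^2$ by \eqref{logm}. Hence $\sum_c\E_QV_c^2\le Cn(s+s')\le Cp$.

Bernstein's inequality for variables bounded above \cite[Chapter 2]{BLM} now shows that $\sum_cV_c$ exceeds its mean by $\e p$ with probability at most $e^{-c_\e p}$. Likewise $\tP(w'<(\alpha_n-\e)p)\le e^{-c_\e p}$. By the left side of \eqref{marg}, the set where $\ln\Theta(\omega)$ or $w'$ deviates in this way has mass at most $C(p+1)e^{-c_\e p}$. Outside this set,
\[
p-w'+\ln\Theta\le-nI_n(s,s')+2\e p\le-cp,
\]
by Lemma \ref{smooth}, if $\e$ is small. Apply \eqref{swap} with $\Gamma=e^{-cp}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iso}]
Fix $\e>0$. We choose $K,r,K',R$ in this order, so that each of (G1)--(G4) fails with mass at most $\e$ in the limit $n\to\infty$.

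For (G1), use (M1). For (G2), Lemma \ref{near} handles the pairs with $j-i\le\delta n$. For the other pairs, note that $w_{ij}+x_0+K\le T+2x_0+K-w'$. By \eqref{far1} and Proposition \ref{apriori}, they contribute at most $C_K\sum_{p\ge r}(p+1)^2e^{-cp}$, which is small for large $r$.

By \eqref{far2}, (G3) fails with mass at most $C_rh(\bu,\bv;T-K')$. This is small for large $K'$, by Proposition \ref{apriori}.

Finally, (G4) involves only $2R$ weights. By (M2) and Lemma \ref{weights}, it fails with small mass for all large $R$. Lemma \ref{det} now gives $\limsup_n\E N_{R,n}\le4\e$.
\end{proof}

\subsection{The conditions (A) and (B)}

\begin{proof}[Proof of Proposition \ref{cond}]
(i) The function $\psi$ increases from $-\infty$ to $\infty$ and has positive derivative. The function $y\psi'(y)$ is the mean length of the bridge, which is positive and nondecreasing in $y$. So for $\alpha\ge1$ the function in (A) has positive derivative and runs from $-\infty$ to $\infty$.

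(ii) Martinsson \cite{M2} proved the non-strict inequality for such graphs, in the case $\alpha=1$ with diagonal endpoints. We obtain strictness from the concavity of entropy.

Fix $(u,v)$. Since $m_\tau(a,b)$ depends only on $b-a$, the law of an increment of the bridge depends only on the length of the time interval. Put $\phi(\tau)=\E\ln m_\tau(Y_0,Y_\tau)$ and $\phi(0)=0$. Then $I(s,s')$ is the $\nu$-average of
\[
\iota(\tau)=\tau\phi(\theta)/\theta-\phi(\tau).
\]
Split $[0,\theta]$ into $k$ equal intervals. The increments over these intervals are exchangeable, and the first $j$ of them have joint entropy
\[
\phi(\theta)-j\phi(\theta/k)-\phi(\theta-j\theta/k).
\]
By exchangeability this is concave in $j$. So $\iota$ is concave on the rational multiples of $\theta$ in $[0,\theta]$. It vanishes at both ends and is continuous on $(0,\theta]$. Moreover $2\iota(\theta/2)$ is the entropy of $Y_{\theta/2}$, which is positive if $u\ne v$. Therefore $I(s,s')\ge c\min(\tau,\theta-\tau)$, and (B) follows.

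(iii) The two models are given by the Cayley digraphs of $\mathbb Z$ and of $\mathbb Z/2\mathbb Z$ with generator $1$. So it suffices to check (A) for $\alpha<1$. In the oriented model $\psi=\gamma\ln y$, and $\theta=e^{1-\alpha}$ is the only zero; it is simple.

In the unoriented model $\psi=\gamma\ln\sinh y+(1-\gamma)\ln\cosh y$. The function in (A) is negative near $0$ and positive near $\infty$. It is thus enough to show that $(1-\alpha)\sigma^2<1$ at every zero. Let $\chi(y)=2y/\sinh2y$, which is decreasing. We have
\[
(y\coth y)'=(1-\chi)\coth y,\qquad(y\tanh y)'=(1+\chi)\tanh y,
\]
so $\sigma^2=(y\psi')'/\psi'\le1+\chi$. At a zero,
\[
1-\alpha=\frac{\psi}{y\psi'}\le\frac{\ln\cosh y}{y\tanh y}.
\]
Finally, $y\tanh y/(1+\chi)$ vanishes at $0$ and has derivative greater than $\tanh y$, so it exceeds $\ln\cosh y$. This gives $(1-\alpha)\sigma^2<1$.
\end{proof}

\subsection{Necessity of (B)}

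\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose first that one of the two derivatives in (B) is not positive. Then $W_RW_R'\to0$ a.s.\ by Proposition \ref{double}. Markov's inequality, applied conditionally on $\F_R$, shows that $\Xi_n(g)\to0$ in probability for every $g$.

Otherwise $I(s,s')\le0$ for some $0<s+s'<\theta$. Here $y=\theta+O(1/n)$. After moving $s$ and $s'$ by $O(1/n)$, we may assume that $i=\ell s/y$ and $i'=\ell s'/y$ are integers, and that $nI_n(s,s')\le C$. We keep the notation of Lemma \ref{far}, and write $\mu_n$ for the mean in \eqref{mean}. Let $\mathcal U$ be the set of weighted outer parts with
\[
\ln\Theta(\omega)\ge\mu_n-K\sqrt n,\qquad w'\le\alpha_np-2K\sqrt n .
\]
The probabilities in \eqref{Qs} sum to at most one. By Stirling's formula, at most $Cn(ez)^{-p}e^{-\mu_n+K\sqrt n}$ outer parts satisfy the first condition. An outer part with distinct edges satisfies the second with probability at most $z^pe^{\alpha_np-2K\sqrt n}$. The product of these two bounds is $Cne^{nI_n(s,s')-K\sqrt n}=o(1)$. So with probability tending to one, no path has its outer part in $\mathcal U$.

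These paths nevertheless carry a part of the first moment. Under $Q$, $\ln\Theta(Y_s,Y_{y-s'})$ has mean $\mu_n$ and variance $O(n)$. The vertices $Y_s$ and $Y_{y-s'}$ are within $O(\sqrt n)$ steps of $\pi_i$ and $\pi_{L-i'}$, in probability. Since $G$ is finite, each such step changes $\ln\Theta$ by a bounded amount. By Lemma \ref{sa}, for large $K$ and $B$ the following event therefore has $Q$-probability at least $e^{-\beta}/2$: the walk is self-avoiding, $|\hat L|\le B$, and the first condition holds.

For such a walk, apply the central limit theorem to the outer weights and \eqref{llt} to the inner ones. This gives
\[
\tP\big(w'\le\alpha_np-2K\sqrt n,\ T-1\le S\le T\big)\ge c/\sqrt n.
\]
Take $g\ge1$ on $[-1,0]\times[-B,B]$. By \eqref{com}, the paths with outer part in $\mathcal U$ contribute at least $c>0$ to $\E\,\Xi_n(g)$. Their contribution to $\Xi_n(g)$ tends to zero in probability, while $\E\,\Xi_n(g)\to\fm(g)$. Fatou's lemma gives $\E\,\Xi(g)\le\fm(g)-c$.
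\end{proof}

\section*{Appendix: the decoupling inequality}

The argument is a variant of the proof of Janson's inequality by Boppana and Spencer \cite{BS}; see also \cite{RW}.

\begin{proof}[Proof of Lemma \ref{dec}]
Let $P_k=\prod_{j<k}(1-Z_j)$, and let $P_k'$ be the same product restricted to the $j$ with $E_j\cap E_k=\emptyset$. Then $P_k'$ is independent of $Z_k$, and $0\le P_k'-P_k\le1_{B_k}$. Hence
\[
\big|\E P_{k+1}-(1-\E Z_k)\E P_k\big|=\big|\operatorname{Cov}(Z_k,P_k'-P_k)\big|
\le\max\big\{\PP(A_k\cap B_k),\ \PP(A_k)\PP(B_k)\big\}.
\]
Both $A_k$ and $B_k$ are decreasing. By Harris' inequality, the maximum equals $\PP(A_k\cap B_k)$. Since $0\le1-\E Z_k\le1$, the claim follows by induction on $k$.
\end{proof}

\end{document}
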